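# A short proof of the Ballaÿ–Sombra equidistribution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballaÿ and Sombra extended Yuan's equidistribution theorem to heights for which Zhang's inequality may be strict. The core of their proof is a second-order error estimate, obtained from the arithmetic Hodge index theorem. We prove their theorem at full strength without any such estimate. We apply Yuan's bigness criterion twice, exchanging the roles of a nef test divisor and the constant divisor. This gives two pointwise height inequalities, which match in the limit.

## 1. Introduction

### Notation

We use the conventions of [BS]. Let $K$ be a number field, and give each place $v$ the weight $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Let $X$ be a normal projective variety over $K$ of dimension $d\ge1$. The compact group $G_v=\mathrm{Gal}(\overline K_v/K_v)$ acts continuously on the analytification $X_v^{\rm an}$ of $X$ over $\mathbb C_v$. For $x\in X(\overline K)$, let $\delta_{O(x)_v}$ be the uniform probability measure on the Galois orbit of $x$ in $X_v^{\rm an}$.

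An adelic $\mathbb R$-divisor $\overline E=(E,(g_v)_v)$, in the sense of [Mo], has continuous $G_v$-invariant Green functions $g_v$. Its height function $h_{\overline E}$ is linear in $\overline E$. Its minima are

$$\mu^{\rm abs}(\overline E)=\inf_{X(\overline K)}h_{\overline E},\qquad \mu^{\rm ess}(\overline E)=\sup_U\ \inf_{U(\overline K)}h_{\overline E},$$

where $U$ runs over the dense Zariski open subsets of $X$. We call $\overline E$

- *nef* if it is semipositive and $h_{\overline E}\ge0$;
- *big* if its arithmetic volume is positive;
- *pseudo-effective* if $\overline E+\overline B$ is big for every big $\overline B$.

We write $[\infty]$ for the zero divisor with Green function $1$ at the Archimedean places and $0$ elsewhere. It is nef, and $h_{[\infty]}=1$.

A statement holds *generically* if it holds on $U(\overline K)$ for some dense open $U$. A sequence of algebraic points is *generic* if it eventually lies in each such $U$. It is *$\overline D$-small* if its $\overline D$-heights tend to $\mu^{\rm ess}(\overline D)$.

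For big $\mathbb R$-divisors $Q$ and $D$, the *inradius* is the positive real number

$$r(Q;D)=\sup\{\lambda : Q-\lambda D\text{ is big}\}.$$

The divisor $Q-r(Q;D)D$ is pseudo-effective, being a limit of big divisors.

### The theorem

**Theorem (Ballaÿ–Sombra).** *Let $\overline D$ be an adelic $\mathbb R$-divisor on $X$ with $D$ big, and put $\mu=\mu^{\rm ess}(\overline D)$. For each $n$, let $\phi_n\colon X_n\to X$ be a projective birational morphism with $X_n$ normal. Let $\overline Q_n$ be a semipositive adelic $\mathbb R$-divisor on $X_n$ such that $Q_n$ is big and $\phi_n^*\overline D-\overline Q_n$ is pseudo-effective. Assume that*

$$\varepsilon_n:=\frac{\mu-\mu^{\rm abs}(\overline Q_n)}{r(Q_n;\phi_n^*D)}\longrightarrow0 .$$

*For an adelic $\mathbb R$-divisor $\overline E$ on $X$, put*

$$L_n(\overline E)=\frac{(\overline Q_n^{\,d}\cdot\phi_n^*\overline E)-d\,\mu\,(Q_n^{d-1}\cdot\phi_n^*E)}{(Q_n^d)} .$$

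*Then the following hold for every $\overline D$-small generic sequence $(x_\ell)$ in $X(\overline K)$.*

**(a)** *For every $\overline E$, the sequences $(L_n(\overline E))_n$ and $(h_{\overline E}(x_\ell))_\ell$ converge to the same real number $L(\overline E)$.*

**(b)** *For a place $v$, let $\nu_{n,v}$ be the pushforward of $c_1(\overline Q_{n,v})^{\wedge d}/(Q_n^d)$ to $X_v^{\rm an}$. The sequences $(\nu_{n,v})_n$ and $(\delta_{O(x_\ell)_v})_\ell$ converge weakly to the same probability measure.*

**(c)** *The essential minimum is differentiable at $\overline D$. That is, $L$ is linear and, for every $\overline E$,*

$$\lim_{\lambda\to0^+}\frac{\mu^{\rm ess}(\overline D+\lambda\overline E)-\mu}{\lambda}=L(\overline E).$$

Part (b) is Theorem 2 of [BS]. Parts (a) and (c) are its stronger forms, formula (1.4) and Theorem 6.9 there.

### Previous work

The variational method for equidistribution is due to Szpiro, Ullmo and Zhang [SUZ]. Yuan [Yu] used his arithmetic Siu inequality to extend it to semipositive metrics for which Zhang's lower bound for the essential minimum [Zh] is an equality. Chen [Ch] recast the method in terms of differentiability.

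Beyond the equality case, Burgos Gil, Philippon, Rivera-Letelier and Sombra [BPRS] treated toric varieties, and Kühne [Kü] treated semiabelian varieties. The theorem above recovers the equidistribution statements of both. More recently, Xue [Xu] adapted Kühne's estimates to further metrics on semiabelian varieties. The only proof of the general theorem that I know is the one in [BS].

That proof perturbs a nef divisor $\overline P$ in a direction $\overline E$ that is a difference of nef divisors. Yuan's inequality for the $\chi$-volume then produces error terms $\lambda^{i+1}(\overline P^{\,d-i}\cdot\overline A^{\,i+1})$ for $1\le i\le d$, where $\overline A$ is an auxiliary nef divisor. The main difficulty is to control these terms while $P$ degenerates. This takes three steps.

1. The terms are bounded inductively with the arithmetic Hodge index theorem (Lemma 7.2 and Proposition 7.1).
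2. The result is transferred to the essential minimum, using Zhang's inequality and two-sided estimates for $\mathrm{vol}(P+\lambda E)$ (Corollary 7.3).
3. The coefficient of the remaining quadratic error is bounded uniformly in $n$ (Lemma 7.6).

### What is new

We replace all three steps by the Proposition in Section 3, whose proof consists of two binomial expansions.

Statement (a) is linear in $\overline E$, so we can reduce to a nef test divisor $\overline A$ *before* perturbing. We then apply Yuan's criterion to the two pairs

$$(\overline P+t\overline A,\ [\infty])\qquad\text{and}\qquad(\overline P+t[\infty],\ \overline A).$$

For the first pair, the arithmetic intersection numbers with two or more factors $\overline A$ have the favorable sign and can be dropped. For the second pair they do not occur. The proof therefore needs no Hodge index theorem, no $\chi$-volumes, no volumes of non-nef $\mathbb R$-divisors and no separate uniform bound.

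The first of our two inequalities is a form of Zhang's inequality. The same computation appears in [BS, Lemma 7.6], where it is used with $t$ equal to the inradius and gives only boundedness. The new observations are that it becomes sharp for smaller $t$, and that exchanging $\overline A$ with $[\infty]$ gives the matching opposite bound. The passage from (a) to (b) and (c) is standard (compare [BS, §6.1]), and we include it in full. No result of [BS] is used.

## 2. Background

We use four standard facts, all of which are also used in [BS]. Here $Y$ is a normal projective variety of dimension $d$ over $K$. Some references assume that $Y$ is geometrically integral. This is harmless, because $Y$ is geometrically integral over the number field $H^0(Y,\mathcal O_Y)$.

**(F1) Intersection numbers** ([La, Chapters 1–2], [Mo, §§4.4–4.5], [BMPS], [CL]). The intersection number of $d-1$ nef $\mathbb R$-divisors with a pseudo-effective one is nonnegative. If $P$ is nef and big, then $(P^d)>0$. If $\overline M$ is semipositive, then $M$ is nef.

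Arithmetic intersection numbers are multilinear and symmetric on differences of semipositive adelic $\mathbb R$-divisors, and one factor may be arbitrary. They are nonnegative when all factors are nef. Moreover,

$$(\overline M_1\cdots\overline M_d\cdot[\infty])=(M_1\cdots M_d).$$

In particular, a product with two factors $[\infty]$ vanishes. For semipositive $\overline M$, the measure $c_1(\overline M_v)^{\wedge d}$ is positive and $G_v$-invariant, has mass $(M^d)$, and satisfies

$$\big(\overline M^{\,d}\cdot(0,(f_v)_v)\big)=\sum_v n_v\int f_v\,c_1(\overline M_v)^{\wedge d}.$$

**(F2) Heights.** If $E$ is big, then $h_{\overline E}$ is generically bounded below. If $\overline E$ is big, then $h_{\overline E}\ge0$ generically. These follow by computing the height with a nonzero section, respectively a nonzero small section, of a multiple of $E$. Also, $\mu^{\rm ess}(\overline E)$ is finite when $E$ is big [BC, Proposition 2.6].

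**(F3) Yuan's bigness criterion** [Yu, Theorem 2.2]. *If $\overline M$ and $\overline N$ are nef adelic $\mathbb R$-divisors with $(\overline M^{\,d+1})>(d+1)(\overline M^{\,d}\cdot\overline N)$, then $\overline M-\overline N$ is big.*

For adelic $\mathbb R$-divisors, see [Ik, Proposition 4.1(1)] or [CM, proof of Theorem 7.5]. This is the main outside input, as it already is for Yuan's equidistribution theorem. The proof in [BS] uses it in a stronger, quantitative form.

**(F4) Density.** *For every $\overline E$ and every $\eta>0$, one can write*

$$\overline E=\overline A_1-\overline A_2+(0,(f_v)_v)$$

*with $\overline A_1,\overline A_2$ nef and $\sum_v n_v\sup|f_v|\le\eta$.*

We recall the reason. By [Mo, Theorem 4.1.3], up to an arbitrarily small error of this kind, the non-Archimedean Green functions of $\overline E$ come from an $\mathbb R$-Cartier divisor on a projective model over $\mathcal O_K$. That divisor is a real combination of very ample divisors, each of which is nef when given Fubini–Study Green functions.

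What remains is a family of continuous functions at the Archimedean places. By Stone–Weierstrass, it is uniformly close to a family $f$ of $G_v$-invariant restrictions of smooth functions on an ambient projective space. Let $\overline H$ be a Fubini–Study hyperplane divisor of that space. For large $m$, both $m(\overline H+[\infty])$ and $m(\overline H+[\infty])+(0,f)$ are nef, so $(0,f)$ is a difference of nef divisors.

## 3. Two height inequalities

**Proposition.** *Let $\overline P$ and $\overline A$ be nef adelic $\mathbb R$-divisors on $Y$. Assume that $P$ is big and that $P-rA$ is pseudo-effective for some $r>0$. Put $\omega=(\overline P^{\,d}\cdot\overline A)/(P^d)$. Then for every $s>0$ we have, generically,*

$$\omega\le e^{ds}\Big(h_{\overline A}+\frac{h_{\overline P}}{rs}\Big)\qquad\text{and}\qquad h_{\overline A}\le(\omega+2ds)\Big(1+\frac{h_{\overline P}}{rs}\Big).\tag{1}$$

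*Proof.* We first restate Yuan's criterion in terms of heights. For nef $\overline M,\overline N$ and real numbers $a\ge0$ and $b>0$,

$$(\overline M^{\,d+1})\ge(d+1)a\ \text{ and }\ (\overline M^{\,d}\cdot\overline N)<b\quad\Longrightarrow\quad a\,h_{\overline N}\le b\,h_{\overline M}\ \text{ generically}.\tag{2}$$

If $a=0$, this holds because $h_{\overline M}\ge0$. If $a>0$, then $\overline M-(a/b)\overline N$ is big by (F3), and (F2) applies.

Put $V=(P^d)>0$ and $t=rs$, and note that $\omega\ge0$. For $1\le i\le d$, intersecting $P-rA$ with $P^{d-i}\cdot A^{i-1}$ gives $r\,(P^{d-i}\cdot A^i)\le(P^{d-i+1}\cdot A^{i-1})$. Hence

$$0\le r^i\,(P^{d-i}\cdot A^i)\le V\qquad(0\le i\le d).\tag{3}$$

*First take $\overline M=\overline P+t\overline A$ and $\overline N=[\infty]$.* All terms in the binomial expansion of $(\overline M^{\,d+1})$ are nonnegative, and we keep only the one that is linear in $t$. Using (3) for the second estimate, we get

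$$(\overline M^{\,d+1})\ge(d+1)\,t\omega V,\qquad(\overline M^{\,d}\cdot\overline N)=((P+tA)^d)\le(1+s)^dV<e^{ds}V.$$

By (2), $t\omega\le e^{ds}(h_{\overline P}+t\,h_{\overline A})$ generically. Dividing by $t$ gives the first inequality.

*Now take $\overline M=\overline P+t[\infty]$ and $\overline N=\overline A$.* Products with two factors $[\infty]$ vanish, so by (3),

$$(\overline M^{\,d+1})\ge(d+1)\,tV,\qquad(\overline M^{\,d}\cdot\overline N)=\omega V+d\,t\,(P^{d-1}\cdot A)<(\omega+2ds)V.$$

By (2), $t\,h_{\overline A}\le(\omega+2ds)(h_{\overline P}+t)$ generically. Dividing by $t$ gives the second inequality. ∎

## 4. Proof of the theorem

The number $\mu$ is finite by (F2). The variety $X$ has only countably many closed subsets. So, given Zariski dense sets $S_k\subset X(\overline K)$, one can choose points $y_k\in S_k$ that form a generic sequence. Taking $S_k=\{h_{\overline D}<\mu+1/k\}$ shows that $\overline D$-small generic sequences exist. Fix any such sequence $(x_\ell)$.

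### Proof of (a)

Put $\mu_n=\mu^{\rm abs}(\overline Q_n)$ and $r_n=r(Q_n;\phi_n^*D)$, so that $\mu-\mu_n=r_n\varepsilon_n$. Since $\varepsilon_n\to0$, we may discard finitely many $n$ and assume that every $\mu_n$ is finite. Then

$$\overline P_n=\overline Q_n-\mu_n[\infty]$$

is nef, and its geometric part is $Q_n$.

Each $\phi_n$ is an isomorphism over a dense open set. For fixed $n$, the points $x_\ell$ with $\ell$ large therefore lift to a generic sequence in $X_n$. We use the same notation for the lifts, and we omit $\phi_n^*$.

**Step 1: the $\overline P_n$-heights are small.** The nef divisor $\overline P_n+[\infty]$ has top self-intersection at least $(d+1)(Q_n^d)>0$. It is thus big, by (F3) with $\overline N=0$.

Let $0<\eta<1$. Since $\overline D-\overline Q_n$ is pseudo-effective, $\overline D-\overline Q_n+\eta(\overline P_n+[\infty])$ is big. By (F2),

$$(1-\eta)\,h_{\overline P_n}\le h_{\overline D}-\mu_n+\eta\quad\text{generically}.$$

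Evaluate at $x_\ell$, let $\ell\to\infty$, and then let $\eta\to0$. This gives

$$0\le\limsup_{\ell\to\infty}h_{\overline P_n}(x_\ell)\le r_n\varepsilon_n.\tag{4}$$

**Step 2: nef test divisors.** Let $\overline A$ be nef on $X$. Statement (a) is unaffected by multiplying $\overline A$ by a positive constant, so we may assume that $D-A$ is big. Then

$$Q_n-r_nA=(Q_n-r_nD)+r_n(D-A)$$

is pseudo-effective, and the Proposition applies to $\overline P_n$, $\overline A$ and $r_n$.

Put $\omega_n=(\overline P_n^{\,d}\cdot\overline A)/(Q_n^d)$. Let $h^-$ and $h^+$ be the lower and upper limits of the nonnegative sequence $(h_{\overline A}(x_\ell))_\ell$. By (1) and (4), for every $n$ and every $s>0$,

$$\omega_n\le e^{ds}\Big(h^-+\frac{\varepsilon_n}{s}\Big),\qquad h^+\le(\omega_n+2ds)\Big(1+\frac{\varepsilon_n}{s}\Big).$$

The second inequality shows that $h^+$ is finite. Letting $n\to\infty$ and then $s\to0$, we obtain

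$$\limsup_{n\to\infty}\omega_n\le h^-\le h^+\le\liminf_{n\to\infty}\omega_n .$$

So $\omega_n$ and $h_{\overline A}(x_\ell)$ converge to the same real number.

By (F1) we have $(\overline P_n^{\,d}\cdot\overline A)=(\overline Q_n^{\,d}\cdot\overline A)-d\,\mu_n(Q_n^{d-1}\cdot A)$. Therefore

$$\omega_n-L_n(\overline A)=d\,\varepsilon_n\cdot\frac{r_n\,(Q_n^{d-1}\cdot A)}{(Q_n^d)}.$$

The last fraction lies in $[0,1]$ by (3), so this difference tends to $0$. This proves (a) for $\overline A$.

**Step 3: arbitrary test divisors.** Given $\overline E$ and $\eta>0$, write $\overline E=\overline A_1-\overline A_2+\overline F$ as in (F4), with $\overline F=(0,(f_v)_v)$. By the definition of heights and by (F1),

$$h_{\overline F}(x_\ell)=\sum_v n_v\int f_v\,d\delta_{O(x_\ell)_v},\qquad L_n(\overline F)=\sum_v n_v\int f_v\,d\nu_{n,v}.\tag{5}$$

All these measures are probability measures, so both quantities have absolute value at most $\eta$. By Step 2 and linearity, the upper and lower limits of $h_{\overline E}(x_\ell)$ and of $L_n(\overline E)$ all lie within $\eta$ of $L(\overline A_1)-L(\overline A_2)$. Since $\eta$ is arbitrary, these four limits are finite and equal. This proves (a).

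In particular, $L$ is linear, and it depends neither on $(x_\ell)$ nor on the approximations $(\phi_n,\overline Q_n)$.

### Proof of (b)

Let $f$ be a continuous real function on $X_v^{\rm an}$. We claim that $\int f\,d\nu_{n,v}$ and $\int f\,d\delta_{O(x_\ell)_v}$ converge to the same limit.

The measures are $G_v$-invariant, so averaging $f$ over $G_v$ changes none of these integrals. We may thus assume that $f$ is invariant. The claim then follows from (a) and (5), applied to the zero divisor with Green function $f$ at $v$ and $0$ elsewhere.

The common limit is a positive linear functional of $f$, with value $1$ at $f=1$. By the Riesz representation theorem, it is given by a probability measure. This proves (b).

### Proof of (c)

For $\lambda>0$ small enough that $D+\lambda E$ is big, define the real number $\Delta(\lambda)$ by

$$\mu^{\rm ess}(\overline D+\lambda\overline E)=\mu+\lambda\Delta(\lambda).$$

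Since $(x_\ell)$ is generic, the left side is at most $\lim_\ell h_{\overline D+\lambda\overline E}(x_\ell)=\mu+\lambda L(\overline E)$. Hence $\Delta(\lambda)\le L(\overline E)$.

For the reverse bound, let $\lambda_k\to0^+$ and consider the two conditions

$$h_{\overline D}(y)\ge\mu-\lambda_k^2,\qquad h_{\overline D}(y)+\lambda_k h_{\overline E}(y)\le\mu+\lambda_k\Delta(\lambda_k)+\lambda_k^2 .\tag{6}$$

By the definition of the essential minimum, the first holds generically and the second holds on a dense set. So there is a generic sequence $(y_k)$ such that $y_k$ satisfies both.

This sequence is $\overline D$-small. To see this, choose $m>0$ with $mD+E$ big. By (F2) there is a constant $C$ such that $h_{\overline E}\ge-m\,h_{\overline D}-C$ generically. For large $k$, the second condition in (6) then gives

$$(1-m\lambda_k)\,h_{\overline D}(y_k)\le\mu+\lambda_k\big(L(\overline E)+C+\lambda_k\big).$$

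Together with the first condition, this shows that $h_{\overline D}(y_k)\to\mu$.

Part (a) now gives $h_{\overline E}(y_k)\to L(\overline E)$. Subtracting the first condition in (6) from the second gives $h_{\overline E}(y_k)\le\Delta(\lambda_k)+2\lambda_k$. Hence $\liminf_k\Delta(\lambda_k)\ge L(\overline E)$. Since the sequence $(\lambda_k)$ was arbitrary, $\Delta(\lambda)\to L(\overline E)$ as $\lambda\to0^+$. This proves (c). ∎
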